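# Two primes for two: a short proof for Erdős Problem #786

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

A set $A$ of positive integers is *admissible* if any two finite subsets of $A$ with the same product have the same size. Erdős [2] asked whether admissible sets can have density arbitrarily close to $1$, and whether $\{1,\dots,N\}$ has admissible subsets of size $(1-o(1))N$.

**Previous results.** I follow the account in [1]. When repeated factors are allowed, both answers are negative. Erdős, Ruzsa and Sárközy [3] proved the density bound $1/2$, and Tao observed that a theorem of Granville and Soundararajan [4] gives the sharp finite bound $(0.8284\ldots+o(1))N$.

For distinct factors, Erdős reported negative answers by Ruzsa, but no proof appeared. Gessel proved the bound $7/8$ for natural density. The main theorem of Li [1, Theorem 2] settles both questions:

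> If $N\ge e^{200000}$, every admissible $A\subseteq\{1,\dots,N\}$ has $|A|<(1-e^{-5000})N$.

Li's proof is the only one known to me; I could not search for later work. Li's separate bound on logarithmic density is neither used nor reproved here.

We give a short proof of a stronger statement.

**Theorem.** *Let $N\ge 2^{500}$, and let $A\subseteq\{1,\dots,N\}$ have $|A|\ge(1-10^{-10})N$. Then for some $t\ge1$ there are $2t+1$ distinct elements $a,x_1,\dots,x_t,y_1,\dots,y_t$ of $A$ with*
$$a\,x_1\cdots x_t=y_1\cdots y_t .$$
*In particular, $A$ is not admissible.*

Since $10^{-10}>e^{-5000}$ and $2^{500}<e^{200000}$, this contains Li's theorem, including its explicit constants.

**What is new.** The outer strategy is Li's. We discard the primes that have many multiples missing from $A$, write the other primes as short products of ratios that occur often in $A$, and realize those ratios greedily.

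The difficulty is to express a prime $p$ through smaller primes. Li does this by randomly replacing the smooth part of an integer. We instead apply one inclusion–exclusion lemma twice, and then use the pigeonhole principle to exchange $pq$ for $rs$, where $q,r,s$ are smaller primes.

**The only outside input** is Chebyshev's estimate. Call $\sum_{q\in Q}1/q$ the *mass* of a set $Q$ of primes, and let the *block* $P_k$ be the set of primes in $(2^{k-1},2^k]$. Then
$$\frac1{5k}\le\sum_{q\in P_k}\frac1q\le\frac3k\qquad(k\ge1).\tag{1}$$
For $k=1,2,3$ the masses are $\frac12,\frac13,\frac{12}{35}$. For $k\ge4$, take $n=2^{k-1}$ in Finsler's elementary form of Chebyshev's estimate [5],
$$\frac{n}{3\log (2n)}<\pi(2n)-\pi(n)<\frac{7n}{5\log n}\qquad(n\ge2).$$
This places the mass between $1/(6k\log2)$ and $7/(5(k-1)\log 2)$, which gives (1).

## 2. Proof of the theorem

Put $L=\log_2N$. Since $L\ge500$, we have $N^{1/15}\ge8L^3$. Let $E_m$ be the set of multiples of $m$ in $\{1,\dots,N\}\setminus A$, and put
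$$d(m)=\frac{|E_m|}{N/m}.$$
By hypothesis, $d(1)\le10^{-10}$.

### Step 1. Good primes and their partners

**Lemma 1.** *Let $\varepsilon>0$. If $d(m)\le\varepsilon^2$, then the primes $q$ with $d(mq)>2\varepsilon$ have mass less than $\varepsilon$.*

*Proof.* Since $E_{mq}\subseteq E_m$, we have $d(mq)\le q\varepsilon^2$, so each such prime has $1/q<\varepsilon/2$. If the lemma fails, then by taking these primes one at a time we obtain a set $Q$ of them with mass $\sigma\in[\varepsilon,2\varepsilon]$. For distinct primes $q,q'$, every element of $E_{mq}\cap E_{mq'}$ is a multiple of $mqq'$. Inclusion–exclusion therefore gives
$$d(m)\ \ge\ \sum_{q\in Q}\frac{d(mq)}q-\sum_{\substack{q,q'\in Q\\ q<q'}}\frac1{qq'}\ >\ 2\varepsilon\sigma-\frac{\sigma^2}2\ \ge\ \varepsilon\sigma\ \ge\ \varepsilon^2,$$
a contradiction. ∎

Call a prime $p$ *good* if $d(p)\le2\cdot10^{-5}$, and *bad* otherwise. By Lemma 1 with $m=1$ and $\varepsilon=10^{-5}$, the bad primes have mass less than $10^{-5}$.

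A *partner* of a good prime $p$ is a good prime $q$ with $d(pq)\le1/100$. By Lemma 1 with $m=p$ and $\varepsilon=1/200$, the primes that are not partners of $p$ have mass less than $1/200+10^{-5}<1/100$. Each of the first $k$ blocks has mass at least $1/(5k)$. Hence, for every good $p$ and every $k\ge1$,
$$\text{fewer than }k/20\text{ of the blocks }P_1,\dots,P_k\text{ contain no partner of }p.\tag{2}$$

### Step 2. Exchanging two primes for two

Call a positive rational *rich* if it equals $y/x$ for at least $4L^3$ pairs $(x,y)\in A^2$. The inverse of a rich ratio is rich. For positive integers $m,n,M$, we have the following test:
$$m,n\le M\le N^{14/15}\quad\text{and}\quad |E_m|,|E_n|\le\frac N{5M}\quad\Longrightarrow\quad \frac mn\text{ is rich}.\tag{3}$$
Indeed, the number of positive integers $u\le N/M$ with $nu,mu\in A$ is at least
$$\frac NM-1-\frac{2N}{5M}\ \ge\ \frac N{2M}\ \ge\ 4L^3 .$$

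**Lemma 2.** *Every good prime $p\in P_k$ with $k\le4L/5$ is a product of at most $k^2$ rich ratios.*

*Proof.* We use induction on $k$. If $k\le15$, then $p/1$ is itself rich, by (3) with $M=2^{15}$, because $|E_p|\le|E_1|\le10^{-10}N$.

Let $k>15$. Each of the intervals $(k/2,2k/3]$ and $(0,k/6]$ contains more than $k/6-1>k/10$ integers. So by (2) there is a good prime $r\in P_i$ with $k/2<i\le2k/3$.

For integers $j\in(0,k/6]$, both $j$ and $j+k-i$ lie in $[1,2k/3]$. Apply (2) to $p$ and to $r$. Each application rules out fewer than $k/20$ values of $j$, so for some such $j$ there are
$$\text{a partner }q\in P_j\text{ of }p\qquad\text{and}\qquad\text{a partner }s\in P_{j+k-i}\text{ of }r.$$

Put $M=2^{k+j}\le2^{7k/6}\le N^{14/15}$. Both $pq$ and $rs$ lie in $(M/4,M]$, so the definition of a partner gives $|E_{pq}|,|E_{rs}|\le N/(25M)$. By (3), the ratio $pq/(rs)$ is rich. Now write
$$p=\frac{pq}{rs}\cdot r\cdot s\cdot q^{-1}$$
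and apply the induction hypothesis to the good primes $r,s,q$. The number of rich factors is at most
$$1+2\Big(\frac{2k}3\Big)^2+\Big(\frac k6\Big)^2=1+\frac{11}{12}k^2\le k^2.\qquad∎$$

### Step 3. Building the relation

A prime $p\le N$ not covered by Lemma 2 is either bad or lies in a block $P_k$ with $4L/5<k<L+1$. By (1), these primes have total mass at most
$$10^{-5}+\Big(\frac L5+2\Big)\frac{15}{4L}<0.8 .$$
So fewer than $0.8N$ integers in $\{1,\dots,N\}$ are divisible by any of them. Choose $a\in A$ with $a>1$ that is divisible by none of them.

The integer $a$ has at most $L$ prime factors, counted with multiplicity. Lemma 2 therefore gives
$$a=\rho_1\cdots\rho_t,\qquad t\le L^3,$$
with every $\rho_i$ rich. Delete any factors equal to $1$. Since $a>1$, we still have $t\ge1$.

For $i=1,\dots,t$ in turn, choose $(x_i,y_i)\in A^2$ with $y_i/x_i=\rho_i$, avoiding $a$ and all elements chosen earlier. There are $2i-1$ elements to avoid, and each lies in at most two pairs of ratio $\rho_i$. Thus at most $4i-2<4L^3$ pairs are excluded, and a choice is possible. Also $x_i\ne y_i$, because $\rho_i\neq1$.

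The elements $a,x_1,\dots,x_t,y_1,\dots,y_t$ are therefore distinct, and $a\,x_1\cdots x_t=y_1\cdots y_t$. This proves the theorem. ∎

## 3. Comparison with Li's proof

| Ingredient in [1] | Here |
|---|---|
| Variance bound and Cauchy–Schwarz for heavy primes | Two terms of inclusion–exclusion |
| Lower bound for smooth numbers, using products of 112 primes | Not needed; a union bound finds $a$ |
| Tail bound for the smooth part of an integer | Not needed |
| Random coupling, point-probability bound, and extraction of a popular ratio | Pigeonhole choice of the index $j$ |
| Extraction of matchings from paths | Not needed |
| Explicit Mertens theorem and Chebyshev's bound | Chebyshev's bounds alone |
| Induction on primes and greedy lifting | Retained |

The proof also uses no theorem on additive or multiplicative functions, so no work is passed to the version of the problem with repetitions.

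Li points out an obstacle to dyadic arguments [1, §4.1]. By Ford's theorem, for large $K\le\sqrt N$ a set of small density can contain every multiple up to $N$ of every integer in $(K,2K]$. Our argument avoids this obstacle because it never needs a prescribed dyadic scale. The auxiliary prime $q$ lets us compare $pq$ with $rs$ at any of about $k/6$ scales, and (2) shows that at least one of them works.
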